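\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sbar}{\overline S}

\title{Total scalar curvature, rational curves\\ and systolic inequalities on K\"ahler manifolds}
\author{Claude}
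\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X^n,\omega)$ be a compact K\"ahler manifold of rational dimension $r$. Sha and Wang proved that $\min_XS(\omega)\cdot\sys_2(\omega)\le2\pi r(r+1)$ when the scalar curvature $S(\omega)$ is positive. We remove the pointwise assumption and find the optimal constant: if the average scalar curvature $\Sbar(\omega)$ is positive, then $\Sbar(\omega)\sys_2(\omega)\le2\pi r\max\{n,r+1\}$. This is best possible for all $n$ and $r$, so the constant $2\pi r(r+1)$ fails for the average as soon as $n\ge r+2$. We also show that $2\pi r(r+1)$ remains valid when $\min_XS(\omega)$ is replaced by the first eigenvalue of $-4\Delta+S(\omega)$, and the systole by the least $t$ such that rational curves of area at most $t$ cover $X$. We determine the equality cases of both inequalities.
\end{abstract}
\tableofcontents

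\section{Introduction}

The homological $2$-systole $\sys_2(g)$ of a closed Riemannian manifold is the infimum of the areas of integral $2$-cycles that are not homologous to zero. In dimension three, a positive lower bound on the scalar curvature gives sharp area bounds of this kind \cite{BBN10,Ste22}. In higher dimensions one needs more structure. It may be topological, as in the stable systolic inequality of Cecchini--Hirsch--Zeidler \cite{CHZ26}, or it may be a K\"ahler form.

Let $(X^n,\omega)$ be a compact connected K\"ahler manifold and put $\alpha=[\omega]$. We write $S(\omega)=\tr_\omega\Ric(\omega)$, which is half of the Riemannian scalar curvature. Its average is cohomological:
\begin{equation}\label{eq:average}
 \Sbar(\omega)=2\pi n\,\frac{c_1(X)\cdot\alpha^{n-1}}{\alpha^n}.
\end{equation}
If $\Sbar(\omega)>0$, then $X$ is uniruled, by Heier--Wong \cite{HW12} in the projective case and by Ou's theorem \cite{Ou25} in general. After Sha's work on surfaces \cite{Sha26}, Tsiamis \cite{Tsi26} proved the sharp estimate
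\begin{equation}\label{eq:tsiamis}
 \Sbar(\omega)\sys_2(\omega)\le2\pi n(n+1),
\end{equation}
and lowered the constant to $2\pi n^2$ for $X\not\cong\PP^n$. Auvray and Richard \cite{AR26} obtained refinements on products with projective spaces.

The \emph{rational dimension} $r=r(X)$ is the dimension of a general fibre $F$ of the maximal rationally connected (MRC) fibration of $X$. Sha and Wang \cite[Theorem~1.1]{SW26} showed that $n$ can be replaced by $r$ if the scalar curvature is positive at every point:
\begin{equation}\label{eq:SW}
 \min_XS(\omega)\,\sys_2(\omega)\le2\pi r(r+1).
\end{equation}
It is natural to ask whether \eqref{eq:SW} holds for the average, as \eqref{eq:tsiamis} does. Our first theorem shows that it does not, and gives the correct constant.

\begin{theorem}\label{thm:total}
Let $(X^n,\omega)$ be a compact K\"ahler manifold of rational dimension $r$ with $\Sbar(\omega)>0$. Then
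\begin{equation}\label{eq:total}
 \Sbar(\omega)\,\sys_2(\omega)\le2\pi r\max\{n,r+1\}.
\end{equation}
The constant is optimal for every pair $1\le r\le n$. Equality holds if and only if either $X\cong\PP^n$, or $X$ is a $\PP^{n-1}$-bundle over an elliptic curve and a line in a fibre realizes the systole.
\end{theorem}

For $r=n$ this is \eqref{eq:tsiamis}. For $r=n-1$ it gives the constant of \eqref{eq:SW} with no pointwise assumption. For $r\le n-2$ the optimal constant is $2\pi nr$, and it is not attained.

Inequality \eqref{eq:SW} also has the limitation that it provides only one small cycle, which may lie in a very small part of $X$. To measure the whole manifold, let
\[
 \ell(\omega):=\inf\{t>0:\text{ every point of $X$ lies on a rational curve of area}\le t\}.
\]
Then $\sys_2(\omega)\le\ell(\omega)$, and the ratio can be arbitrarily large. On the blow-up of $\PP^n$ at a point, in the class $H-\eps E$, one has $\sys_2\le\eps$ and $\ell=1-\eps$. On the curvature side, let
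\begin{equation}\label{eq:lambda}
 \lambda(\omega):=\inf_{f\ne0}\frac{\int_X\bigl(4|\partial f|^2+S(\omega)f^2\bigr)\,\omega^n}{\int_Xf^2\,\omega^n}.
\end{equation}
This is the first eigenvalue of $-4\Delta+S(\omega)$, where $\Delta=\tr_\omega\ddbar$, and it is half of Perelman's invariant \cite{Per02}. It satisfies $\min_XS(\omega)\le\lambda(\omega)\le\Sbar(\omega)$. Our second theorem enlarges both factors in \eqref{eq:SW} and keeps the constant.

\begin{theorem}\label{thm:cover}
Let $(X^n,\omega)$ be a compact K\"ahler manifold of rational dimension $r$ with $\lambda(\omega)>0$. Then
\begin{equation}\label{eq:cover}
 \lambda(\omega)\,\ell(\omega)\le2\pi r(r+1).
\end{equation}
Equality holds if and only if the universal cover is the K\"ahler product of $\PP^r$, with a multiple of the Fubini--Study metric, and a Ricci-flat manifold.

If the coefficient $4$ in \eqref{eq:lambda} is replaced by any larger number, then \eqref{eq:cover} fails in all large dimensions, even with $\sys_2$ in place of $\ell$.
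\end{theorem}

Theorem~\ref{thm:cover} rests on a comparison with the fibre. Let $\Sbar_F$ denote the average scalar curvature of $(F,\omega|_F)$. It is the same for all general fibres.

\begin{theorem}\label{thm:fibre}
Every uniruled compact K\"ahler manifold satisfies $\lambda(\omega)\le\Sbar_F$. Equality holds if and only if $\omega|_F$ has constant scalar curvature and the universal cover is the K\"ahler product of $(F,\omega|_F)$ and a Ricci-flat manifold.
\end{theorem}

The weight used to prove this is that of Sha and Wang \cite[Section~4]{SW26}, who obtain the corresponding bound for $\min_XS(\omega)$ and treat equality when $F\cong\PP^r$. They work on a resolution of the fibration, and therefore need a gluing theorem for metrics on blow-ups. We observe that the logarithm of the weight is quasi-plurisubharmonic on $X$ itself. This makes gluing unnecessary and retains the gradient term. We then apply the optimal bend-and-break theorem of Jovinelly--Lehmann--Riedl \cite{JLR25} on the fibres. Since Theorem~\ref{thm:fibre} allows any fibre, it also gives a version of Tsiamis's gap theorem in terms of $r$.

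\begin{corollary}\label{cor:gap}
If $\lambda(\omega)>0$ and $F\not\cong\PP^r$, then $\lambda(\omega)\sys_2(\omega)\le2\pi r^2$. Equality holds if and only if the universal cover is the K\"ahler product of a K\"ahler--Einstein quadric $Q^r$ and a Ricci-flat manifold, and the lines of $Q^r$ have area $\sys_2(\omega)$.
\end{corollary}

Theorem~\ref{thm:total} needs a different argument, because $\Sbar(\omega)$ can exceed $\Sbar_F$. Suppose that $r<n$ and that all rational curves have area at least one. We must prove that
\begin{equation}\label{eq:goal}
 (K_X+r\alpha)\cdot\alpha^{n-1}\ge0.
\end{equation}
If $F\not\cong\PP^r$, then $K_X+r\alpha$ is pseudo-effective, by a theorem of Cao and H\"oring \cite{CH20}. If $F\cong\PP^r$, it need not be. In that case we use the Moser--Trudinger inequality on the fibres to construct a positive current in $K_X+(r+1)\alpha$. We bound its mass from below by the Khovanskii--Teissier inequalities on the fibre product of $X$ with itself.

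The closest algebraic result is H\"oring's theorem \cite{Hor14} that $\Omega_X\otimes A$ is generically nef with respect to an ample line bundle $A$, unless $X$ is a projective space. Together with Miyaoka's generic semipositivity, it gives \eqref{eq:goal} when $\alpha=c_1(A)$ is integral. For the tautological class of an ample vector bundle, \eqref{eq:goal} comes from the Schur positivity of Fulton--Lazarsfeld \cite{FL83}. In Theorem~\ref{thm:total} the class is an arbitrary K\"ahler class, and $X$ need not be projective.

One would like a single statement, namely \eqref{eq:total} with $\ell$ in place of $\sys_2$. We prove this when $F\cong\PP^r$ or $r=n$. For other fibres we obtain only the constant $2\pi n(r+1)$ in place of $2\pi nr$ (Proposition~\ref{prop:mixed}), and we do not know the optimal one.

\paragraph{Organization of the paper.}
Section~\ref{sec:mrc} fixes notation and relates the areas of rational curves to adjoint classes. Section~\ref{sec:weighted} proves the inequality in Theorem~\ref{thm:fibre}. Section~\ref{sec:Pr} proves \eqref{eq:goal} for fibrations by projective spaces. Section~\ref{sec:systolic} derives the systolic inequalities, shows that the constants are optimal, and ends with the equality cases.

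\section{Rational curves and the MRC fibration}\label{sec:mrc}

We write $K_X$ also for the class $-c_1(X)$, so that $[\Ric(\omega)]=-2\pi K_X$, and we put $dd^c=\frac1{2\pi}\ddbar$. A curve $C$ has area $\alpha\cdot C>0$, so it is homologically nontrivial and $\sys_2(\omega)\le\alpha\cdot C$. We often use that a nonzero pseudo-effective class has positive intersection with $\alpha^{n-1}$.

Let $Z_t\subset X$ be the union of the rational curves of area at most $t$. The cycles of bounded area form a compact complex space \cite{Lie78}, and a limit of rational curves is a union of rational curves. Hence $Z_t$ is a closed analytic subset, and $Z_t=X$ if and only if $t\ge\ell(\omega)$.

\subsection{The fibration and its resolution}

Let $\pi:X\dashrightarrow Y$ be the MRC fibration, with $Y$ a compact K\"ahler manifold of dimension $m=n-r$; see \cite{Cam92,KMM92} and \cite[Section~5.1]{SW26}. The map is holomorphic outside an analytic set $I$ of codimension at least two. After blowing up $Y$, there are a possibly empty normal crossing divisor $\Sigma\subset Y$ and a Zariski open set $X^\circ\subset X$ such that
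\[
 \pi:X^\circ\longrightarrow Y^\circ:=Y\setminus\Sigma
\]
is a proper holomorphic submersion with rationally connected fibres. These fibres are projective and simply connected, and they have no nonzero holomorphic $2$-forms. Every rational curve through a very general point lies in a fibre.

Choose a composition $\mu:\widehat X\to X$ of smooth blow-ups, isomorphic over $X^\circ$, such that $\widehat\pi=\pi\circ\mu$ is holomorphic. Then $\widehat\pi^{-1}(Y^\circ)=\mu^{-1}(X^\circ)$. In particular, $\pi$ maps $X\setminus(X^\circ\cup I)$ into $\Sigma$.

The base $Y$ is not uniruled \cite{GHS03}, so $K_Y$ is pseudo-effective by \cite[Theorem~1.1]{Ou25}. We fix a K\"ahler form $\eta$ on $Y$ and a quasi-psh function $\psi$ with
\begin{equation}\label{eq:psi}
 \psi\le0,\qquad \ddbar\psi-\Ric(\eta)\ge0.
\end{equation}
If $\Sbar(\omega)>0$, then $K_X$ is not pseudo-effective, and so $r\ge1$.

If one fibre over $Y^\circ$ is $\PP^r$, then on every such fibre $c_1$ is $r+1$ times an integral K\"ahler class. By the Kobayashi--Ochiai theorem, all these fibres are then $\PP^r$.

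\subsection{Adjoint classes}

We use the following results for a projective manifold $F$ of dimension $r$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $H$ is a nef $\R$-divisor and $C$ is an irreducible curve with $K_F\cdot C<0$, then every point of $C$ lies on a rational curve $R$ with $H\cdot R\le(r+1)\,H\cdot C/(-K_F\cdot C)$ \cite[Theorem~1.1]{JLR25}.
\item If $F$ is uniruled and $-K_F\cdot C\ge r+1$ for every rational curve $C$ through a general point, then $F\cong\PP^r$ \cite[Corollary~0.4]{CMSB02}.
\item If $F$ is Fano and $-K_F\cdot C\ge r$ for every rational curve $C$, then $F$ is $\PP^r$ or a quadric \cite{Miy04,DH17}.
\item The length $l$ of a $K_F$-negative extremal ray is the least anticanonical degree of a rational curve in it. If $G$ is a component of a nontrivial fibre of its contraction, and $E$ is the exceptional locus, then $\dim E+\dim G\ge r+l-1$ \cite[Theorem~1.1]{Wis91}.
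\end{enumerate}
Part (ii) of the next lemma is the cohomological form of the gap in \cite[Theorem~1.1]{Tsi26}.

\begin{lemma}\label{lem:fibre}
Let $F$ be a rationally connected manifold of dimension $r\ge1$ with a K\"ahler class $\alpha$. Let $\ell_F$ be the invariant $\ell$ of $(F,\alpha)$, and let $\sigma_F$ be the least area of a rational curve in $F$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The class $K_F+\frac{r+1}{\ell_F}\alpha$ is pseudo-effective. If it is zero, then $F\cong\PP^r$.
\item If $F\not\cong\PP^r$, the class $K_F+\frac{r}{\sigma_F}\alpha$ is nef. If it is zero, then $F$ is a quadric.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h^{2,0}(F)=0$, the class $\alpha$ is that of an ample $\R$-divisor.

(i) Suppose that the class is not pseudo-effective. By \cite[Theorem~2.2]{BDPP13}, it is negative on a covering family of irreducible curves $C$. Then
\[
 t:=(r+1)\frac{\alpha\cdot C}{-K_F\cdot C}
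\]
satisfies $0<t<\ell_F$. By (A), the set $Z_t$ is dense in $F$. It is closed, so it equals $F$, a contradiction.

If the class is zero, take $t=r\ell_F/(r+1)$. Then $Z_t\ne F$, and every rational curve $C$ through a point outside $Z_t$ has $-K_F\cdot C>r$. Now apply (B).

(ii) If the class is not nef, the cone theorem gives an extremal ray on which it is negative. Every rational curve $C$ in this ray has $-K_F\cdot C>r\,\alpha\cdot C/\sigma_F\ge r$. By (D), the ray contracts $F$ to a point, so it contains every curve. Then (B) gives $F\cong\PP^r$, a contradiction. The last assertion follows from (C).
\end{proof}

\begin{lemma}\label{lem:CH}
Let $t>0$. If $K_F+t\alpha|_F$ is pseudo-effective for the general MRC fibre $F$, then $K_X+t\alpha$ is pseudo-effective.
\end{lemma}

\begin{proof}
Cao and H\"oring \cite[Theorem~5.2]{CH20} prove the following. Let $\widehat X\to Y$ be a fibration of compact K\"ahler manifolds whose general fibre $F$ is simply connected and has no nonzero holomorphic $2$-forms. If $\beta$ is a K\"ahler class and $K_F+\beta|_F$ is pseudo-effective, then $K_{\widehat X/Y}+\beta$ is pseudo-effective.

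Apply this to $\beta=t\mu^*\alpha+\eps\widehat\alpha$, where $\widehat\alpha$ is a K\"ahler class on $\widehat X$. Add the pseudo-effective class $\widehat\pi^*K_Y$, let $\eps\to0$, and push forward by $\mu$.
\end{proof}

\section{The weighted inequality}\label{sec:weighted}

In this section we prove $\lambda(\omega)\le\Sbar_F$. If $m=0$, take $f=1$ in \eqref{eq:lambda}. We therefore assume $m\ge1$, and write $S=S(\omega)$.

\subsection{The weight}

On $X^\circ$, let $V=\ker d\pi\subset T^{1,0}X$ and let $V^\perp$ be its orthogonal complement. Put
\[
 \kappa:=\tr_{V^\perp}\Ric(\omega),\qquad\text{so that}\qquad S-\kappa=\tr_V\Ric(\omega).
\]
We regard $\kappa$ as a bounded measurable function on $X$. Following \cite{SW26}, define $v$ on $X\setminus I$ by
\begin{equation}\label{eq:weight}
 e^v\omega^n=\binom nm\,\omega^r\wedge\pi^*(e^\psi\eta^m).
\end{equation}
The normal bundle of a fibre is trivial, so $\Ric(\omega)|_F$ represents $2\pi c_1(F)$. Thus $\tr_V\Ric(\omega)$ has average $\Sbar_F$ on each fibre. Integrating first along the fibres gives
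\begin{equation}\label{eq:coarea}
 \int_Xe^v(S-\kappa)\,\omega^n=\Sbar_F\int_Xe^v\omega^n.
\end{equation}

\begin{lemma}\label{lem:weight}
The function $v$ extends to a quasi-psh function on $X$, and $\nu:=\Delta v-\kappa$ is a nonnegative measure on $X$.
\end{lemma}

\begin{proof}
Take local coordinates $w_1,\dots,w_m$ on $Y$ and put $s=\pi^*(dw_1\wedge\dots\wedge dw_m)$. By \eqref{eq:psi}, the logarithm $\varphi$ of the density of $e^\psi\eta^m$ in these coordinates is psh. Up to an additive constant,
\begin{equation}\label{eq:local}
 v=\varphi\circ\pi+\log|s|^2.
\end{equation}
Since $s$ is a holomorphic $m$-form, $\ddbar\log|s|^2\ge-C\omega$, where $C$ depends only on the curvature of $\omega$. So $v$ is $C\omega$-psh on $X\setminus I$. It extends across $I$ because $I$ has codimension at least two.

On $X^\circ$ the form $s$ is decomposable and nowhere zero, and its kernel is $V$. The Bochner formula is therefore $\Delta|s|^2=|\nabla s|^2+\kappa|s|^2$. Hence, on $X^\circ$,
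\begin{equation}\label{eq:nu}
 \nu=\Delta(\varphi\circ\pi)+\frac{|\nabla s|^2|s|^2-|\langle\nabla s,s\rangle|^2}{|s|^4}\ge0.
\end{equation}
On all of $X$, the measure $\nu$ is bounded below by a constant multiple of the volume. It is therefore nonnegative on the null set $X\setminus X^\circ$ as well.
\end{proof}

\subsection{The eigenvalue estimate}

Let $v_t$, $\kappa_t$ and $\nu_t$ be the images of $v$, $\kappa$ and $\nu$ under the heat operator $e^{t\Delta}$. They are smooth, with
\[
 \Delta v_t=\kappa_t+\nu_t,\qquad\nu_t\ge0,\qquad v_t\le\sup_Xv.
\]
Put $f_t=e^{v_t/2}$. Since $\Delta e^{v_t}=4|\partial f_t|^2+e^{v_t}(\kappa_t+\nu_t)$ has integral zero,
\begin{equation}\label{eq:identity}
 \int_X\bigl(4|\partial f_t|^2+Sf_t^2\bigr)\,\omega^n+\int_Xe^{v_t}\nu_t\,\omega^n=\int_Xe^{v_t}(S-\kappa_t)\,\omega^n.
\end{equation}
As $t\to0$, we have $v_t\to v$ in $L^1$, and hence $e^{v_t}\to e^v$ in $L^2$. Also $\kappa_t\to\kappa$ in $L^2$. By \eqref{eq:coarea}, the right side of \eqref{eq:identity} tends to $\Sbar_F\int_Xe^v\omega^n$. The left side is at least $\lambda(\omega)\int_Xe^{v_t}\omega^n$. We conclude that
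\begin{equation}\label{eq:comparison}
 \lambda(\omega)\le\Sbar_F.
\end{equation}

\section{Fibrations by projective spaces}\label{sec:Pr}

Throughout this section $m\ge1$ and the fibres over $Y^\circ$ are $\PP^r$, with $r\ge1$. We scale $\omega$ so that a line in a fibre has area one. Our goal is the following.

\begin{proposition}\label{prop:Pr}
One has $(K_X+r\alpha)\cdot\alpha^{n-1}\ge0$. The inequality is strict if $m\ge2$.
\end{proposition}

The fibre integral $\theta:=\pi_*(\omega^{r+1})$ is a smooth nonnegative $(1,1)$-form on $Y^\circ$. The proposition is the combination of the two inequalities
\begin{equation}\label{eq:two}
 \bigl(K_X+(r+1)\alpha\bigr)\cdot\alpha^{n-1}\ \ge\ \int_{X^\circ}\pi^*\theta\wedge\omega^{n-1}\ \ge\ \alpha^n,
\end{equation}
which are proved in Lemmas~\ref{lem:current} and~\ref{lem:KT}.

\subsection{Extension across the singular fibres}

\begin{lemma}\label{lem:extension}
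Let $\Theta$ be a smooth closed real $(1,1)$-form on $X$, and let $u$ be a $\Theta$-psh function on $X^\circ$. Suppose that
\[
 \int_{\pi^{-1}(B)}e^u\omega^n\le\int_B\eta^m\qquad\text{for every open set }B\subset Y^\circ.
\]
Then $u$ extends to a $\Theta$-psh function on $X$.
\end{lemma}

\begin{proof}
Psh functions extend across analytic sets of codimension at least two, and across hypersurfaces near which they are bounded above. It therefore suffices to bound $u$ from above near a point outside $I$ at which $X\setminus X^\circ$ is a smooth hypersurface. Choose a unit polydisc there, with $X\setminus X^\circ=\{z_1=0\}$ and with $\pi$ holomorphic near its closure.

The map $\pi$ is Lipschitz on the polydisc and sends $\{z_1=0\}$ into $\Sigma$. So it sends $\{|z_1|<2\rho\}$ into the $C\rho$-neighbourhood of $\Sigma$, which has volume $O(\rho^2)$. By hypothesis,
\[
 \int_{\{0<|z_1|<2\rho\}}e^u\omega^n\le C'\rho^2.
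\]
Let $a$ be a point with $0<|a_1|=\rho<\frac12$ and $|a_j|<\frac12$ for $j\ge2$. For a large constant $A$, the function $e^{u+A|z|^2}$ is psh on $\{z_1\ne0\}$. Apply the sub-mean inequality to it on the polydisc with centre $a$ and radii $(\rho,\frac12,\dots,\frac12)$. The volume of this polydisc is a constant times $\rho^2$, so $u(a)\le C''$.
\end{proof}

\subsection{A positive current in the adjoint class}

Let $\omega_0\in c_1(\OO(1))$ be a Fubini--Study form on $\PP^r$. For a K\"ahler form $\omega_\varphi=\omega_0+dd^c\varphi$, put
\[
 E(\varphi)=\sum_{j=0}^r\int_{\PP^r}\varphi\,\omega_\varphi^j\wedge\omega_0^{r-j},\qquad
 D(\omega_\varphi)=-E(\varphi)-\log\int_{\PP^r}e^{-(r+1)\varphi}\omega_0^r.
\]
This is the Ding functional of $(r+1)\omega_\varphi$. The Moser--Trudinger inequality of Ding and Tian \cite{DT92} states that $D\ge0$; see also \cite{Ber15}.

If $\omega_0$ is replaced by another Fubini--Study form $\omega_0'$, the cocycle property shows that $D$ changes by the constant $D(\omega_0')$. This constant is zero, because both versions of $D$ are nonnegative and vanish at their reference forms. Now consider the volume form
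\begin{equation}\label{eq:Upsilon}
 \Upsilon(\omega_\varphi):=e^{E(\varphi)-(r+1)\varphi}\,\omega_0^r.
\end{equation}
It is the unique volume form with Ricci form $2\pi(r+1)\omega_\varphi$ and total mass $e^{-D(\omega_\varphi)}$. It therefore depends only on $\omega_\varphi$, and its mass is at most one.

\begin{lemma}\label{lem:current}
The class $K_X+(r+1)\alpha$ contains a closed positive current $T$ such that
\begin{equation}\label{eq:T}
 T=\pi^*\theta+\frac1{2\pi}\pi^*\bigl(\ddbar\psi-\Ric(\eta)\bigr)\qquad\text{on }X^\circ.
\end{equation}
In particular, the first inequality in \eqref{eq:two} holds.
\end{lemma}

\begin{proof}
Let $\Upsilon$ be the relative volume form on $X^\circ$ that equals $\Upsilon(\omega|_F)$ on each fibre $F$. Define $u$ on $X^\circ$ by
\[
 e^u\omega^n=\Upsilon\wedge\pi^*(e^\psi\eta^m).
\]
Over a small ball $U\subset Y^\circ$, the fibration is biholomorphic to $U\times\PP^r$ by the Fischer--Grauert theorem. Since $H^1(U\times\PP^r,\OO)=0$, we can write $\omega=\omega_0+dd^c\varphi$ there, with $\varphi$ smooth. The function $E(y)=E(\varphi(y,\cdot))$ on $U$ satisfies
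\[
 dd^cE=\pi_*\bigl(\omega^{r+1}-\omega_0^{r+1}\bigr)=\theta.
\]
By \eqref{eq:Upsilon}, $dd^c$ of the logarithm of the density of $\Upsilon$ is
\[
 \pi^*\theta-(r+1)dd^c\varphi-(r+1)\omega_0=\pi^*\theta-(r+1)\omega.
\]
Put $\Theta=(r+1)\omega-\frac1{2\pi}\Ric(\omega)$. It follows that $\Theta+dd^cu$ equals the right side of \eqref{eq:T} on $X^\circ$. This is nonnegative by \eqref{eq:psi}.

Since $\psi\le0$ and $\Upsilon$ has mass at most one on each fibre, Lemma~\ref{lem:extension} applies to $u$. Thus $T=\Theta+dd^cu$ is a positive current on $X$, in the class $K_X+(r+1)\alpha$. Finally,
\[
 \int_XT\wedge\omega^{n-1}\ge\int_{X^\circ}T\wedge\omega^{n-1}\ge\int_{X^\circ}\pi^*\theta\wedge\omega^{n-1}.\qedhere
\]
\end{proof}

\subsection{Intersection numbers on the fibre product}

\begin{lemma}\label{lem:KT}
The second inequality in \eqref{eq:two} holds, and it is strict if $m\ge2$.
\end{lemma}

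\begin{proof}
Write $\alpha$ also for the nef class $\mu^*\alpha$. Let $W$ be a K\"ahler desingularization of the closure of $X^\circ\times_{Y^\circ}X^\circ$ in $\widehat X\times\widehat X$. It has dimension $n+r$. The projections $p_1,p_2:W\to\widehat X$ are surjective, with general fibre $\PP^r$.

Let $\beta$ be a nef class on $\widehat X$ with $\beta|_F=\alpha|_F$, and put
\[
 d_j(\beta)=(p_1^*\alpha)^{n-j}\cdot(p_2^*\beta)^{r+j},\qquad0\le j\le m.
\]
Since $(\alpha|_F)^r=1$, integration along the fibres gives
\[
 d_0(\beta)=\alpha^n,\qquad d_m(\beta)=\beta^n,\qquad d_1(\alpha)=\int_{X^\circ}\pi^*\theta\wedge\omega^{n-1}.
\]
By the Khovanskii--Teissier inequalities, the mixed intersection numbers of two K\"ahler classes form a log-concave sequence; see \cite[Section~5]{Dem93}. Passing to nef classes by continuity, we obtain
\begin{equation}\label{eq:KT}
 d_1(\beta)\ge(\alpha^n)^{1-1/m}(\beta^n)^{1/m}.
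\end{equation}
Taking $\beta=\alpha$ gives $d_1(\alpha)\ge\alpha^n$, as required.

Suppose now that $d_1(\alpha)=\alpha^n$. Choose an effective $\mu$-exceptional $\R$-divisor $N$, possibly zero, such that $\alpha-N$ is K\"ahler on $\widehat X$. Then choose $\eps>0$ such that $\alpha-N-\zeta$ is K\"ahler, where $\zeta=\eps\,\widehat\pi^*[\eta]$. For $0\le s\le1$, the class
\[
 \beta_s=\alpha-s(N+\zeta)
\]
is nef. It restricts to $\alpha|_F$, since $N$ does not meet $\mu^{-1}(X^\circ)$.

Put $x=\zeta\cdot\alpha^{n-1}>0$. As $N\cdot\alpha^{n-1}=0$, we have
\[
 \beta_s^n=\alpha^n-nsx+O(s^2).
\]
The divisor $p_2^*N$ is effective and $p_2^*\zeta=p_1^*\zeta$. Hence
\[
 (p_1^*\alpha)^{n-1}\cdot(p_2^*\alpha)^r\cdot p_2^*(N+\zeta)\ge x,
 \qquad\text{so}\qquad
 d_1(\beta_s)\le\alpha^n-(r+1)sx+O(s^2).
\]
Inserting both expansions in \eqref{eq:KT} gives $r+1\le n/m$. Since $n=m+r$, this forces $m=1$.
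\end{proof}

This proves Proposition~\ref{prop:Pr}.

\section{Systolic inequalities}\label{sec:systolic}

\subsection{The total scalar curvature}\label{sec:total}

\begin{proof}[Proof of \eqref{eq:total}]
Put $\sigma=\sys_2(\omega)$. If $r=n$, Lemma~\ref{lem:fibre}(i) and \eqref{eq:average} give
\begin{equation}\label{eq:RC}
 \Sbar(\omega)\,\sigma\le\Sbar(\omega)\,\ell(\omega)\le2\pi n(n+1).
\end{equation}

Let $r<n$, and suppose first that $F\not\cong\PP^r$. Every fibre over $Y^\circ$ has $\sigma_F\ge\sigma$. By Lemmas~\ref{lem:fibre}(ii) and~\ref{lem:CH}, the class $K_X+\frac r\sigma\alpha$ is pseudo-effective. It is not zero, since otherwise $X$ would be Fano and hence rationally connected. Its intersection with $\alpha^{n-1}$ is therefore positive, that is,
\begin{equation}\label{eq:notPr}
 \Sbar(\omega)\,\sigma<2\pi nr.
\end{equation}

Finally, let $r<n$ and $F\cong\PP^r$, and let $a$ be the area of a line in $F$. Lines cover $X^\circ$, so $\sigma\le\ell(\omega)\le a$. Proposition~\ref{prop:Pr}, applied to $\omega/a$, gives
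\begin{equation}\label{eq:isPr}
 \Sbar(\omega)\,\sigma\le\Sbar(\omega)\,\ell(\omega)\le\Sbar(\omega)\,a\le2\pi nr.\qedhere
\end{equation}
\end{proof}

\subsection{Rational curves through every point}

\begin{proof}[Proof of \eqref{eq:cover} and of the inequality in Corollary~\ref{cor:gap}]
By \eqref{eq:comparison}, we have $\Sbar_F\ge\lambda(\omega)>0$. Lemma~\ref{lem:fibre}(i) shows that every fibre over $Y^\circ$ satisfies
\[
 \ell_F\le t_0:=\frac{2\pi r(r+1)}{\Sbar_F}.
\]
The closed set $Z_{t_0}$ contains $X^\circ$, so it equals $X$. Therefore
\begin{equation}\label{eq:chain}
 \lambda(\omega)\,\ell(\omega)\le\Sbar_F\,\ell(\omega)\le2\pi r(r+1).
\end{equation}
If $F\not\cong\PP^r$, Lemma~\ref{lem:fibre}(ii) gives
\begin{equation}\label{eq:chaingap}
 \lambda(\omega)\sys_2(\omega)\le\Sbar_F\,\sigma_F\le2\pi r^2.\qedhere
\end{equation}
\end{proof}

For the average scalar curvature we have the following covering statement.

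\begin{proposition}\label{prop:mixed}
If $\Sbar(\omega)>0$, then $\Sbar(\omega)\ell(\omega)\le2\pi n(r+1)$. If in addition $F\cong\PP^r$ or $r=n$, then $\Sbar(\omega)\ell(\omega)\le2\pi r\max\{n,r+1\}$.
\end{proposition}

\begin{proof}
Let $0<t<\ell(\omega)$. Then $Z_t$ is a proper analytic subset of $X$, so the general fibre is not contained in it and has $\ell_F>t$. By Lemmas~\ref{lem:fibre}(i) and~\ref{lem:CH}, the class $K_X+\frac{r+1}t\alpha$ is pseudo-effective. Intersect with $\alpha^{n-1}$ and let $t\to\ell(\omega)$. The second assertion is contained in \eqref{eq:RC} and \eqref{eq:isPr}.
\end{proof}

\subsection{Optimality of the constants}\label{sec:sharp}

Our examples are projective bundles over abelian varieties. On these, a finite cover makes the lines realize the systole.

\begin{lemma}\label{lem:unwrap}
Let $\pi:X=\PP(\mathcal E)\to A$ be the projectivization of a vector bundle of rank $r+1\ge2$ on an abelian variety. Let $\omega$ be a K\"ahler metric on $X$ for which lines have area $a$. Then some finite \'etale cover of $(X,\omega)$ has $2$-systole $a$ and rational dimension $r$.
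\end{lemma}

\begin{proof}
Choose a flat K\"ahler form $\omega_A$ with $\omega\ge\pi^*\omega_A$. Let $\pi_k:X_k\to A$ be the pull-back of the bundle under multiplication by $k$. It has rational dimension $r$, and the lifted metric satisfies $\omega_k\ge k^2\pi_k^*\omega_A$.

An integral $2$-cycle with nonzero image in $H_2(A;\Z)$ therefore has area at least $k^2\sys_2(\omega_A)$. This exceeds $a$ for large $k$. By the Leray--Hirsch theorem, every other nonzero class is an integer multiple of the class of a line. Such a class has area at least $a$ by Wirtinger's inequality, and a line attains this value.
\end{proof}

\begin{proof}[Optimality in Theorem~\ref{thm:total}]
For $r=n$, take $\PP^n$. For $r<n$, let $L$ be an ample line bundle on an abelian variety $A$ of dimension $m=n-r$. Let $X=\PP(L\oplus\OO^{\oplus r})$ be the bundle of one-dimensional quotients, with tautological class $\xi$. Then $\alpha_\eps=\xi+\eps L$ is K\"ahler for $\eps>0$, and lines have area one. Since $\xi^r(\xi-L)=0$,
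\[
 \xi^n=L\cdot\xi^{n-1}=L^m>0.
\]
As $c_1(X)=(r+1)\xi-L$, it follows that
\[
 \lim_{\eps\to0}\frac{c_1(X)\cdot\alpha_\eps^{n-1}}{\alpha_\eps^n}=(r+1)-1=r.
\]
The average scalar curvature is unchanged by finite covers. Lemma~\ref{lem:unwrap} thus gives manifolds of dimension $n$ and rational dimension $r$ on which $\Sbar\cdot\sys_2$ is arbitrarily close to $2\pi nr$.
\end{proof}

\begin{proof}[Optimality of the coefficient in Theorem~\ref{thm:cover}]
Write a given coefficient $b>4$ as $b=4(1+1/p)$ with $p>0$. Fix an integer $m>p+1$ and a number $c$ with $2<c<m+1-p$.

Let $X=\PP(L\oplus\OO)\to A$ as above, so that $r=1$, and let $\omega_A\in2\pi c_1(L)$ be flat. We use Calabi's ansatz in momentum form \cite{HS02}. Let $\eps>0$, and let $\phi$ be smooth on $[0,1]$ and positive on $(0,1)$, with
\begin{equation}\label{eq:boundary}
 \phi(0)=\phi(1)=0,\qquad\phi'(0)=1,\qquad\phi'(1)=-1.
\end{equation}
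These data define a K\"ahler metric on $X$ with moment map $x:X\to[0,1]$, horizontal part $(x+\eps)\omega_A$, and fibres of area $2\pi$. With $\rho=(x+\eps)^m$, one has
\[
 S=-\frac{(\rho\phi)''}{\rho},\qquad\Delta f=\frac{(\rho\phi f')'}{\rho}\quad\text{for }f=f(x).
\]
For $\delta>0$, put $f=(x+\delta)^{-p/2}$ and $q=\rho\,(x+\delta)^{-p-1}$. Then
\begin{equation}\label{eq:ODE}
 S-b\,\frac{\Delta f}{f}
 =-\frac{(\rho\phi)''}{\rho}+\frac{2(p+1)(\rho\phi)'}{\rho\,(x+\delta)}-\frac{(p+1)(p+2)\phi}{(x+\delta)^2}
 =-\frac{(q\phi)''}{q}.
\end{equation}

Choose $\eps$ by $\eps^m=\delta^{p+1/2}$, and let $\delta\to0$. We have
\[
 q\le2^m\bigl(x^{m-p-1}+\eps^m(x+\delta)^{-p-1}\bigr),\qquad
 \int_0^1\eps^m(x+\delta)^{-p-1}dx\le\frac{\delta^{1/2}}p.
\]
Hence $q\to x^{m-p-1}$ in $L^1(0,1)$. Also $q(1)\to1$ and $q(0)=\delta^{-1/2}\to\infty$. For small $\delta$, therefore,
\[
 q(0)>c\int_0^1(1-x)q\,dx,\qquad q(1)>c\int_0^1xq\,dx.
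\]
So there is a smooth function $h>cq$ on $[0,1]$ with $\int_0^1(1-x)h\,dx=q(0)$ and $\int_0^1xh\,dx=q(1)$. One may take $h=cq+Be^{B'x}$ for suitable constants $B>0$ and $B'$.

Solve $-\Psi''=h$ with $\Psi(0)=\Psi(1)=0$. Then $\Psi>0$ on $(0,1)$, and $\Psi'(0)=q(0)$, $\Psi'(1)=-q(1)$. Thus $\phi=\Psi/q$ satisfies \eqref{eq:boundary}, and \eqref{eq:ODE} gives
\[
 -b\Delta f+Sf\ge cf.
\]
Since $f>0$, the first eigenvalue of $-b\Delta+S$ is at least $c$, on $X$ and on each finite cover. On the cover given by Lemma~\ref{lem:unwrap}, the product of this eigenvalue with the systole is at least $2\pi c>4\pi=2\pi r(r+1)$.
\end{proof}

\subsection{Equality and rigidity}\label{sec:rigidity}

\begin{proof}[Equality in Theorem~\ref{thm:fibre}]
If the cover splits as stated, then $S$ is the constant $\Sbar_F$, and equality holds. Conversely, assume that $\lambda:=\lambda(\omega)$ equals $\Sbar_F$. If $m=0$, the constants are first eigenfunctions, so $S$ is constant. Let $m\ge1$, and use the notation of Section~\ref{sec:weighted}.

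By \eqref{eq:identity}, the functions $f_t$ form a minimizing family for \eqref{eq:lambda}, and $\int_Xe^{v_t}\nu_t\,\omega^n\to0$. The $f_t$ are bounded in $W^{1,2}$ and converge in $L^2$ to $f=e^{v/2}$. So $f$ is a first eigenfunction, and is therefore smooth and positive. Then $v$ is smooth, $v_t\to v$ uniformly, and $\nu=0$.

Both terms in \eqref{eq:nu} must vanish. Thus $\varphi\circ\pi$ is pluriharmonic on $X^\circ$, and $\nabla s$ is a $1$-form times $s$. In particular, $V$ is parallel on $X^\circ$. As in \cite[Section~5.4]{SW26}, the orthogonal projection onto $V$ is then holomorphic and bounded, so it extends to a parallel endomorphism on $X$. De Rham's theorem gives a K\"ahler splitting
\[
 (\widetilde X,\widetilde\omega)=(X_1,\omega_1)\times(X_2,\omega_2),
\]
with $X_1$ tangent to $V$. A fibre $F$ is a simply connected leaf of $V$, so $(X_1,\omega_1)\cong(F,\omega|_F)$.

The form $s$ is a local holomorphic frame of $K_{X_2}$. Hence \eqref{eq:local} gives
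\begin{equation}\label{eq:ricci}
 \ddbar v=\Ric(\omega_2),
\end{equation}
first over $X^\circ$ and then everywhere by continuity. As $X_1$ is compact, $v$ is a function on $X_2$. Moreover $S=S(\omega_1)+\Delta v$, so the equation $-4\Delta f+Sf=\lambda f$ becomes
\[
 S(\omega_1)-\lambda=e^{-v}\Delta e^v.
\]
The left side is a function on $X_1$ and the right side is a function on $X_2$. Both are therefore equal to a constant $c$. Integrating $\Delta e^v=ce^v$ over $X$ gives $c=0$. Thus $S(\omega_1)=\lambda$ and $v$ is constant. By \eqref{eq:ricci}, $\omega_2$ is Ricci-flat.
\end{proof}

\begin{proof}[Equality in Theorem~\ref{thm:cover} and Corollary~\ref{cor:gap}]
Equality in \eqref{eq:chain} gives $\lambda(\omega)=\Sbar_F$, so the cover splits as in Theorem~\ref{thm:fibre}. Every point of $X$ then lies on the image of an isometric copy of $F$, and so $\ell(\omega)\le\ell_F$. It follows that $\Sbar_F\,\ell_F=2\pi r(r+1)$. The pseudo-effective class in Lemma~\ref{lem:fibre}(i) thus has zero intersection with $\alpha^{r-1}$, so it vanishes and $F\cong\PP^r$. A metric of constant scalar curvature in a multiple of $c_1$ is K\"ahler--Einstein. On $\PP^r$, such a metric is a multiple of a Fubini--Study metric.

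Conversely, suppose that the cover is such a product, and that the lines of $\PP^r$ have area $a$. Then $\lambda(\omega)=S=2\pi r(r+1)/a$. The MRC fibre through a very general point contains the image of the factor $\PP^r$ through that point. The two have the same dimension, so they coincide, and the fibre is isometric to $\PP^r$ because it is simply connected. Every rational curve through the point lies in this fibre. Hence $\ell(\omega)=a$, and equality holds.

In the same way, equality in \eqref{eq:chaingap} gives the splitting, the identity $\sigma_F=\sys_2(\omega)$, and the vanishing of the class in Lemma~\ref{lem:fibre}(ii). So $F$ is a K\"ahler--Einstein quadric whose lines have area $\sys_2(\omega)$. Conversely, such a product has constant scalar curvature $2\pi r^2/\sys_2(\omega)$.
\end{proof}

\begin{proof}[Equality in Theorem~\ref{thm:total}]
Let $r=n$. Equality in \eqref{eq:RC} makes the class in Lemma~\ref{lem:fibre}(i) vanish, so $X\cong\PP^n$. Conversely, on $\PP^n$ a line realizes the systole of every K\"ahler metric, and equality holds.

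Let $r<n$, and suppose that equality holds. By \eqref{eq:notPr}, \eqref{eq:isPr} and Proposition~\ref{prop:Pr}, we have $F\cong\PP^r$ and $m=1$, and a line realizes the systole. Scale $\omega$ so that the systole is one. The base $Y$ is a curve of positive genus, so $\pi$ is holomorphic. Also $h^{2,0}(X)=0$, so $X$ is projective.

We may take $\psi=0$ and $\eta$ of constant nonpositive curvature. Both inequalities in \eqref{eq:two} are equalities. By \eqref{eq:T}, it follows that $\Ric(\eta)=0$ and that $T$ has no mass outside $X^\circ$. So $Y$ is elliptic and $T=\int_{Y^\circ}[\pi^{-1}(y)]\,\theta(y)$. Therefore $K_X+n\alpha$ is a multiple of the class of a fibre.

Every rational curve $C\subset X$ lies in a fibre, and hence satisfies $-K_X\cdot C=n\,\alpha\cdot C\ge n$. Since $K_X$ is not nef, there is an extremal ray of length at least $n$, and all its curves lie in fibres of $\pi$. By (D), applied to $X$, its contraction is of fibre type with fibres of dimension $n-1$. So the contraction is $\pi$, and the length is $n$. An equidimensional elementary Mori contraction of fibre type, whose length is the fibre dimension plus one, is a projective bundle \cite[Theorem~1.3]{HN13}. Thus $X$ is a $\PP^{n-1}$-bundle over $Y$.

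Conversely, let $X=\PP(\mathcal E)$ over an elliptic curve, with $\mathcal E$ of rank $n$ and degree $d$, and let $\alpha=a(\xi+t[F])$. Then
\[
 c_1(X)=n\xi-d[F],\qquad \alpha^n=a^n(d+nt),\qquad c_1(X)\cdot\alpha^{n-1}=a^{n-1}(n-1)(d+nt).
\]
So $\Sbar(\omega)=2\pi n(n-1)/a$, and equality holds when $\sys_2(\omega)=a$.
\end{proof}

\end{document}
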